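\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title[A short proof of the Helly theorem for lattices]{A short proof of the Helly theorem for the Bruhat-Tits building}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cO$ be a discrete valuation ring with fraction field $K$. Kashyap, Kaveh, Manon and Tsvelikhovskiy proved that finitely many $\cO$-lattices in $K^m$ have a common adapted basis as soon as any $m+1$ of them have one. We give a short, self-contained proof. A dimension count produces a rank one summand shared by all the lattices, and induction on $m$ does the rest. The argument uses neither Klyachko's theorem on subspaces nor a Radon theorem.
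\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a vector space of dimension $m$. Klyachko \cite[Theorem~6.1.2]{Klyachko} discovered that finitely many subspaces of $V$ are coordinate subspaces for a single basis, provided that this is true of any $m+1$ or fewer among them. Kashyap, Kaveh, Manon and Tsvelikhovskiy \cite{KKMT} recently proved the corresponding Helly-type theorem for lattices. The purpose of this note is to give a simpler proof of their result.

\subsection*{Lattices over a Discrete Valuation Ring}
Throughout, $\cO$ is a discrete valuation ring with uniformizer $\varpi$, fraction field $K$ and residue field $\Bbbk$, and $E$ is a $K$-vector space of dimension $m$. A \emph{lattice} is a finitely generated $\cO$-submodule of $E$ that spans $E$; it is free of rank $m$. A lattice is \emph{adapted} to a basis $e_1,\dots,e_m$ of $E$ if it equals $\bigoplus_j\varpi^{a_j}\cO e_j$ for some integers $a_j$. We call a family of lattices \emph{split} if all its members are adapted to one basis.

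\begin{theorem}[{\cite[Theorem~3.2]{KKMT}; see Theorem~\ref{thm:main}}]
A finite family of lattices in $E$ is split if each of its subfamilies with at most $m+1$ members is split.
\end{theorem}

We know of two earlier proofs, both in \cite{KKMT}. Each runs by induction on the number of lattices and constructs an auxiliary lattice that can be added to any $m+1$ members of the family. The construction uses a tropical Radon theorem in the first proof and minimum-weight assignments in the second. Each proof then invokes Klyachko's theorem over $\Bbbk$ and lifts an entire basis, by a computation with elementary divisors in the first case and by an induction over the rings $\cO/(\varpi^N)$ in the second.

We look for just one basis vector at a time, and we work modulo $\varpi$ in an arbitrary member $L$ of the family. A dimension count shows that the existence of the vector can be tested on at most $m+1$ lattices together with $L$. This appears to be one lattice too many. However, when the count reaches $m+1$, the lattice $L$ is a sum of some of those $m+1$ lattices, so their common basis is adapted to $L$ anyway. This observation replaces the auxiliary lattice, and the count replaces Klyachko's theorem. The only outside tools are Nakayama's lemma and dual lattices.

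\subsection*{Related Work}
Several ingredients come from \cite{KKMT}. Our Lemma~\ref{lem:few} is part of Lemma~3.3 there, and we reprove it. The reduction of lattices to subspaces of $L/\varpi L$, and the use of that lemma to lift vectors, appear in the proof of \cite[Theorem~3.4]{KKMT}. That paper also exploits the fact that a sum of adapted lattices is adapted. Splitting off a line by means of a vector and a linear form is the classical way to diagonalize two norms simultaneously; see \cite{GI}. We claim no novelty for our dimension count as an argument about subspaces, where it belongs to the circle of Klyachko's theorem. The new point is that its case of equality allows it to be applied directly to lattices.

Helly numbers of buildings were introduced by Huang and Kaveh \cite[\S6]{HK}. Tsvelikhovskiy \cite{Ts} studies them for spherical buildings of complex reductive groups. Jafari and Kaveh \cite{JK} prove Klyachko's theorem for flats of a matroid, by a different induction on the rank.

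\subsection*{Organization of the Paper}
Section~\ref{sec:review} contains two elementary lemmas. The theorem is proved in Section~\ref{sec:proof} and translated into the language of buildings in Section~\ref{sec:buildings}.

\section{Sums, Intersections and Reductions: Review}
\label{sec:review}

In this section $m\geq1$. Finite sums and intersections of lattices are lattices. For lattices adapted to a given basis, they are computed by taking the minimum and the maximum of the exponents in each coordinate, so they are again adapted to that basis. Adaptedness is also unaffected when a lattice or a basis vector is multiplied by a power of $\varpi$. We refer to this operation as \emph{rescaling}.

\begin{lem}\label{lem:few}
The sum of a finite nonempty family of lattices is the sum of at most $m$ of its members. The same holds for intersections.
\end{lem}

\begin{proof}
Let $Y$ be the sum. The $m$-dimensional space $Y/\varpi Y$ is spanned by the images of the members, hence by the images of at most $m$ of them. These members generate $Y$ by Nakayama's lemma. The map $A\mapsto\{f\in E^*: f(A)\subseteq\cO\}$ is an inclusion-reversing bijection between lattices in $E$ and lattices in $E^*$. It therefore exchanges sums and intersections, which gives the second statement.
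\end{proof}

Fix a lattice $L$ and put $V=L/\varpi L$. The \emph{reduction} of a lattice $A$ is the subspace
\[
  \ol A=\text{the image of $A\cap L$ in $V$}.
\]
Reduction preserves inclusions. The subspace $\ol{\varpi^aA}$ equals $V$ for $a\ll0$ and is zero for $a\gg0$.

\begin{lem}\label{lem:reduction}
Let $A,A_1,\dots,A_r$ be lattices.
\begin{enumerate}
\item[(a)] If $\ol{\varpi A}=0$, then $A\subseteq L$.
\item[(b)] If $\{L,A_1,\dots,A_r\}$ is split, then the $\ol{A_i}$ are coordinate subspaces for one basis of $V$, and
\[
  \ol{\textstyle\sum_i A_i}=\textstyle\sum_i\ol{A_i},
  \qquad
  \ol{\textstyle\bigcap_i A_i}=\textstyle\bigcap_i\ol{A_i}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $y\in A\setminus L$, then $\varpi^ky\in L\setminus\varpi L$ for some $k\geq1$. This vector lies in $\varpi A$, so $\ol{\varpi A}\neq0$.

(b) Rescale a common adapted basis $e_1,\dots,e_m$ so that it is an $\cO$-basis of $L$. The reduction of $\bigoplus_j\varpi^{a_j}\cO e_j$ is then spanned by the images of those $e_j$ with $a_j\leq0$. Both formulas follow by taking minima and maxima of exponents.
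\end{proof}

\section{The Helly Theorem for Lattices}
\label{sec:proof}

\begin{theorem}\label{thm:main}
Let $\Lambda_1,\dots,\Lambda_n$ be lattices in $E$. If every subfamily with at most $m+1$ members is split, then the whole family is split.
\end{theorem}

The first step of the proof finds a vector that is primitive in all the lattices in a strong sense. The second step splits it off.

\subsection{Step 1: A Common Primitive Vector}

\begin{prop}\label{prop:vector}
Assume the hypothesis of Theorem~\ref{thm:main}, with $m,n\geq1$. Then the $\Lambda_i$ can be rescaled so that
\[
  \Lambda_1\cap\dots\cap\Lambda_n\not\subseteq\varpi(\Lambda_1+\dots+\Lambda_n).
\]
\end{prop}

\begin{proof}
Let $\cF=\{\varpi^a\Lambda_i: a\in\Z,\ 1\leq i\leq n\}$. Any $m+1$ or fewer members of $\cF$ form a split family. We take reductions with respect to $L=\Lambda_1$. Let $s$ be the least positive dimension of a reduction $\ol A$ with $A\in\cF$.

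Start with a reduction $\ol{A_1}$ of dimension $s$. Intersect it with further reductions, one at a time, for as long as this can produce a smaller nonzero subspace. We arrive at
\[
  U=\ol{A_1}\cap\dots\cap\ol{A_p}\neq0,\qquad A_i\in\cF,\quad p\leq s,
\]
such that for each $B\in\cF$, either $U\subseteq\ol B$ or $U\cap\ol B=0$. Let $W$ be the sum of all the $\ol B$ of the second kind. We claim that
\begin{equation}\label{eq:disjoint}
  U\cap W=0.
\end{equation}

We may assume $W\neq0$. Among the reductions of the second kind, choose $\ol{B_1}$ of the largest dimension $t$, so that $t\geq s$. Add others of this kind, each enlarging the sum, until
\[
  W=\ol{B_1}+\dots+\ol{B_q},\qquad B_j\in\cF,\quad q\leq\dim W-t+1.
\]
Then
\[
  p+q\leq(\dim W+1)-(t-s)\leq m+1.
\]
We show that the family $\{L,A_1,\dots,A_p,B_1,\dots,B_q\}$ is split. If $p+q\leq m$, this is the hypothesis. If $p+q=m+1$, then $W=V$ and $t=s$, so every $\ol{B_j}$ has dimension $s$. Rescale $B_j$ so that $\ol{B_j}\neq0$ and $\ol{\varpi B_j}=0$. By the minimality of $s$, this does not change $\ol{B_j}$. Now $B_j\subseteq L$ by Lemma~\ref{lem:reduction}(a), and the images of the $B_j$ span $V$. Nakayama's lemma gives
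\[
  L=B_1+\dots+B_q.
\]
By hypothesis the $m+1$ lattices $A_i,B_j$ are adapted to a common basis, and then so is $L$.

By Lemma~\ref{lem:reduction}(b), the subspaces $U,\ol{B_1},\dots,\ol{B_q}$ are therefore coordinate subspaces for one basis of $V$. No vector of this basis lies in both $U$ and some $\ol{B_j}$. This proves \eqref{eq:disjoint}.

Finally, keeping $L$ fixed, rescale each $\Lambda_i$ so that $U\subseteq\ol{\Lambda_i}$ and $U\not\subseteq\ol{\varpi\Lambda_i}$. Then $\ol{\varpi\Lambda_i}$ is of the second kind, so it lies in $W$. Put $X=\bigcap_i\Lambda_i$ and $Y=\sum_i\Lambda_i$. By Lemma~\ref{lem:few}, we have $X=\bigcap_{i\in I}\Lambda_i$ and $Y=\sum_{i\in J}\Lambda_i$ with $|I|,|J|\leq m$. Any $m$ members of $\cF$ together with $L$ form a split family, so Lemma~\ref{lem:reduction}(b) yields
\[
  \ol X=\bigcap_{i\in I}\ol{\Lambda_i}\supseteq U,
  \qquad
  \ol{\varpi Y}=\sum_{i\in J}\ol{\varpi\Lambda_i}\subseteq W.
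\]
Since $U\neq0$ and $U\cap W=0$, we conclude that $X\not\subseteq\varpi Y$.
\end{proof}

\subsection{Step 2: Splitting Off a Line}

\begin{lem}\label{lem:split}
Let $\Lambda_1,\dots,\Lambda_n$ be lattices with sum $Y$, and let $x\in\bigcap_i\Lambda_i$ with $x\notin\varpi Y$. Then there are a hyperplane $H$ complementary to $Kx$ and lattices $\Lambda_i'$ in $H$ such that $\Lambda_i=\cO x\oplus\Lambda_i'$ for all $i$. Moreover, if a nonempty subfamily $(\Lambda_i)_{i\in T}$ is split, then so is $(\Lambda_i')_{i\in T}$.
\end{lem}

\begin{proof}
Some coordinate of $x$ in an $\cO$-basis of $Y$ is a unit. Hence there is $f\in E^*$ with $f(Y)\subseteq\cO$ and $f(x)=1$. Let $\pi(y)=y-f(y)x$ be the projection onto $H=\ker f$. For $y\in\Lambda_i$ we have $f(y)x\in\cO x\subseteq\Lambda_i$. Thus $\Lambda_i=\cO x\oplus\Lambda_i'$ with $\Lambda_i'=\pi(\Lambda_i)$.

Suppose that $\Lambda_i=\bigoplus_j\varpi^{a_{ij}}\cO e_j$ for all $i\in T$. Rescale the $e_j$ to form an $\cO$-basis of $\sum_{i\in T}\Lambda_i$, so that $e_j\in Y$ and $a_{ij}\geq0$. Write $x=\sum_jc_je_j$, where $c_j\in\varpi^{a_{ij}}\cO$ for all $i\in T$. As $x\notin\varpi Y$, some coefficient, say $c_1$, is a unit. Then for every $i\in T$ we have $a_{i1}=0$, and
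\[
  x,\ \varpi^{a_{i2}}e_2,\ \dots,\ \varpi^{a_{im}}e_m
\]
is an $\cO$-basis of $\Lambda_i$. Applying $\pi$ shows that $\Lambda_i'$ is adapted to the basis $\pi(e_2),\dots,\pi(e_m)$ of $H$.
\end{proof}

\subsection{Conclusion of the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $m$. There is nothing to prove if $m\leq1$ or $n=0$. Otherwise, rescale the lattices as in Proposition~\ref{prop:vector} and choose $x\in\bigcap_i\Lambda_i$ outside $\varpi\sum_i\Lambda_i$. By Lemma~\ref{lem:split}, $\Lambda_i=\cO x\oplus\Lambda_i'$, where the lattices $\Lambda_i'$ in the $(m-1)$-dimensional space $H$ again satisfy the hypothesis of the theorem. By induction they are adapted to one basis of $H$. Adjoining $x$ gives a basis of $E$ to which every $\Lambda_i$ is adapted.
\end{proof}

The bound $m+1$ cannot be lowered, as was shown in \cite[Example~3.7]{KKMT}. We recall the configuration.

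\begin{example}\label{ex:sharp}
Let $m\geq2$, let $v_1,\dots,v_m$ be an $\cO$-basis of a lattice $L$, and put $v_{m+1}=v_1+\dots+v_m$. Define $\Lambda_i=\cO v_i+\varpi L$ for $1\leq i\leq m+1$. Any $m$ of the $v_i$ form an $\cO$-basis of $L$, to which the corresponding $m$ lattices are adapted. If the whole family were split, it would remain so after adjoining its sum $L$. By Lemma~\ref{lem:reduction}(b), the $m+1$ distinct lines $\ol{\Lambda_i}$ would then be coordinate lines of an $m$-dimensional space, which is impossible.
\end{example}

\begin{rmk}
Klyachko's theorem, which we have not used, follows from Theorem~\ref{thm:main}. Let $W_1,\dots,W_n\subseteq\Bbbk^m$ satisfy its hypothesis. Take $\cO=\Bbbk[[\varpi]]$ and $\Lambda_i=W_i+\varpi\cO^m$, with intersection $X$ and sum $Y$. The theorem gives an $\cO$-basis of $Y$ to which all the $\Lambda_i$ are adapted. Since $\varpi Y\subseteq X$, its vectors outside $X$ give a basis of the $\Bbbk$-space $Y/X=\sum_iW_i/\bigcap_iW_i$ in which each $W_i$ has a coordinate subspace as its image. Lift this basis to $\sum_iW_i$, adjoin a basis of $\bigcap_iW_i$, and extend the result to a basis of $\Bbbk^m$.
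\end{rmk}

\section{The Statement for Buildings}
\label{sec:buildings}

Let $m\geq2$. The Bruhat-Tits building of $\operatorname{GL}(E)$ has as its vertices the lattices up to rescaling. Each basis of $E$ determines an apartment, namely the full subcomplex on the lattices adapted to that basis. The \emph{Helly number} of the building is the least $h$ such that a finite family of simplices lies in one apartment whenever all its subfamilies with at most $h$ members do. We recover \cite[Theorem~4.2]{KKMT}.

\begin{cor}
The Bruhat-Tits building of $\operatorname{GL}(E)$ has Helly number $m+1$.
\end{cor}

\begin{proof}
Suppose that in a finite family of simplices, any $m+1$ or fewer lie in an apartment. The same is then true of their vertices. Theorem~\ref{thm:main} places all these vertices in one apartment, and this apartment contains the simplices because it is a full subcomplex. Example~\ref{ex:sharp} gives the lower bound.
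\end{proof}

\end{document}
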